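\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\T{\mathbb T}
\def\HH{\mathbb H}
\let\sm=\smallsetminus
\let\til=\widetilde
\let\del=\partial
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\Sec}{\operatorname{Sec}}

\begin{document}

\title{Lines on del Pezzo surfaces and the circle at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lefschetz fibrations, del Pezzo surfaces, monodromy factorizations, circle at infinity}

\begin{abstract}
Bhupal and Finashin listed the monodromy factorizations of the $240$, $56$ and $27$ lines on del Pezzo surfaces of degree $1$, $2$ and $3$. Using pseudoholomorphic curves, they proved that these lists exhaust the smooth sections disjoint from the exceptional ones. We give an elementary proof. The twelve Dehn twists of a factorization turn the circle at infinity of the punctured fibre exactly once. Together with Helly's property for trees, this leaves only the listed words, and counting lines shows that each of them occurs.
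\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
Korkmaz and Ozbagci \cite{KO} described up to nine disjoint sections of a rational elliptic Lefschetz fibration (LF) by relations on a holed torus. Hamada and Hayano \cite{HH} compared such relations with holomorphic pencils, and Farb and Looijenga \cite{FL} classified single smooth sections up to isotopy. In \cite{BF}, Bhupal and Finashin fixed $d\le3$ disjoint sections together with their monodromy factorization, and found all ways of adding one more section. Our purpose is to give a simpler proof of their result.

Let $\T=\R^2/(\Z\times d\Z)$, and let $Q\subset\T$ be the image of $\Z^2$, a set of $d$ marked points. Denote by $A_n$ the circle $y=n-\frac12$, where $n$ is taken modulo $d$, and by $B$ the circle $x=\frac12$. Writing a curve for its Dehn twist, we put
\[
W_1=(A_1^3B)^3,\qquad W_2=(A_1A_2^2B)^3,\qquad W_3=(A_1A_2A_3B)^3,
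\]
and $n_1=240$, $n_2=56$, $n_3=27$. The following two statements are Theorems 1.1.2 and 1.2.4 of \cite{BF}. The tables, reproduced in Section \ref{lists}, are also from \cite{BF}.

\begin{Thm}\label{lines}
Let $Y$ be a del Pezzo surface of degree $d\le3$ with an anticanonical Lefschetz pencil. Let $X\to\P^1$ be the LF obtained by blowing up the basepoints, and $S_1,\dots,S_d$ the exceptional sections. For a suitable system of arcs and identification of the fibre, $(X;S_1,\dots,S_d)$ has monodromy factorization $W_d$. The lines on $Y$ are then represented, one each, by the $n_d$ words of Table $d$.
\end{Thm}

\begin{Thm}\label{sections}
Let $d\le3$. The $n_d$ words of Table $d$ are lifts of $W_d$, and every lift of $W_d$ is conjugate to exactly one of them. For any LF $X$ with disjoint smooth sections $S_1,\dots,S_d$ and monodromy factorization $W_d$, these words represent each isotopy class of sections in $X\sm(S_1\cup\dots\cup S_d)$ exactly once.
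\end{Thm}

\subsection{The method and earlier work}
The proof in \cite{BF} has three parts. Each row of the tables is derived from known relations. The resulting sections are distinguished by their intersections with matching cycles. Finally, following an idea of Shevchishin, homologous sections are shown to be isotopic by means of pseudoholomorphic curves and the Gromov--McDuff existence theorem. Such an implication fails for general LFs; see Lee and Serv\'an \cite{LS}.

We replace all three parts by one upper bound, Proposition \ref{bound}: every lift of $W_d$ is conjugate to a listed word. Since the lines provide $n_d$ non-conjugate lifts, the listed words are then automatically relations, and automatically distinct. As in \cite{BF}, we use Moishezon's theorem to identify the initial factorization, and classical facts on del Pezzo surfaces.

Our main tool is due to Smith \cite[Proposition 2.1 and Lemma 2.3]{S}: lifted positive twists move the circle at infinity in one direction, and for a section of square $-1$ they add up to one turn. Smith used this to rule out fibre sum decompositions, and it is used in \cite{LS} to bound the squares of sections. The same monotonicity underlies the right-veering property of \cite{HKM}. What we add is that, in a tiling by ideal squares, two twists lying far apart already use up the whole turn. The description of sections by point-pushing in Section \ref{sec-lifts} is standard in spirit; compare \cite{HP,BH}. We prove the versions of these facts that we need, and use no result of \cite{BF}.

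\subsection{Conventions and terminology}
Dehn twists are right-handed, and products act from right to left. Sections are smooth, and an isotopy of sections passes through sections. We write $\Sec(X;S_1,\dots,S_d)$ for the space of sections disjoint from the $S_k$.

Put $F=\T\sm Q$ and fix one more marked point $q\in F$. The pure mapping class groups of $(\T,Q)$ and $(\T,Q\cup\{q\})$ are related by the Birman exact sequence \cite[Theorem 4.6]{FM}
\[
1\to\pi_1(F)\to\PMod(\T_{d+1})\to\PMod(\T_d)\to1 .
\]
Write $W_d=c_1\cdots c_{12}$. A \emph{lift} of $W_d$ is a relation $\til c_1\cdots\til c_{12}=1$ in $\PMod(\T_{d+1})$, where each $\til c_i\subset F\sm\{q\}$ is a simple closed curve isotopic to $c_i$ in $F$. We say that $\til c_i$ is a letter \emph{over} $c_i$. Lifts are \emph{conjugate} if they differ by simultaneous conjugation by an element of $\pi_1(F)$.

\section{Preliminaries}

\subsection{Tiles and regions}
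The surface $F$ is glued from $d$ squares with their corners removed. Make each of them a regular ideal hyperbolic square, and glue the sides midpoint to midpoint. The universal cover of $F$ is then the hyperbolic plane $\HH$, divided into ideal squares, which we call \emph{tiles}. Their vertices are the \emph{cusps}. Every side separates $\HH$, so the adjacency graph of the tiles is a tree. The covering $\HH\to\R^2\sm\Z^2$ takes tiles to unit squares and cusps to lattice points. It gives a meaning to the words left, right, top and bottom.

Let $c$ be one of the curves $A_n,B$. Its lifts to $\HH$ are the \emph{$c$-axes}, and the components of their complement are the \emph{$c$-regions}. A tile is crossed by at most one $c$-axis, which joins the midpoints of two opposite sides. Each cusp has a horoball contained in a unique $c$-region, and we call it a cusp of that region.

We recall from Nielsen theory \cite[Chapter 8]{FM} that a lift of a diffeomorphism of $F$ extends to the circle $\del\HH$, and that lifted isotopies do not change the extension. Identify $\del\HH$ with $\R/\Z$, oriented clockwise, and use the word cusp also for the corresponding points of $\R$.

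For a $c$-region $R$, take the lift of the twist about $c$ which is the identity on $R$ away from a collar of its boundary. Its action on $\del\HH$ is covered by a unique increasing homeomorphism $\tau_R\colon\R\to\R$ fixing the cusps of $R$. It commutes with $\xi\mapsto\xi+1$.

\begin{Lem}\label{jump}
Let $R$ be a $c$-region.
\begin{enumerate}
\item Suppose that a tile meets $R$ but its side $m$ does not. Let $[\xi,\xi']$ be the arc of $\del\HH$ cut off by $m$ away from $R$. Then $\tau_R(\xi)\ge\xi'$, with equality unless $c=B$ and $d>1$.
\item If $\zeta$ is a cusp but not a cusp of $R$, then $\tau_R(\zeta)>\zeta$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\ell$ be an axis bounding $R$. The tiles crossed by $\ell$ form a chain, and their vertices beyond $\ell$ form an increasing sequence $(\xi_k)_{k\in\Z}$ which converges to the ends of $\ell$. Seen from $R$, the twist slides the far side of the chain to the right by the length of $c$. Thus $\tau_R(\xi_k)=\xi_{k+1}$ if $c=A_n$, and $\tau_R(\xi_k)=\xi_{k+d}$ if $c=B$.

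In (1), the tile is crossed by such an axis $\ell$, and $m$ is its side beyond $\ell$. So $[\xi,\xi']=[\xi_k,\xi_{k+1}]$ for some $k$. In (2), we have $\xi_k\le\zeta<\xi_{k+1}$ for some $\ell$ and $k$, whence $\tau_R(\zeta)\ge\tau_R(\xi_k)\ge\xi_{k+1}>\zeta$.
\end{proof}

\subsection{Lifts of Dehn twists}
Fix a point $\til q\in\HH$ over $q$. By taking lifts which fix $\til q$, we obtain an action of $\PMod(\T_{d+1})$ on $\del\HH$, in which $\pi_1(F)$ acts as the deck group.

Given a $c$-region $R$, choose a path from a point of $R$ to $\til q$. Its projection leads from a point $p\in F\sm c$ to $q$. Drag $p$ along it by an ambient isotopy $\varphi_t$ of $F$, and put $c_R=\varphi_1(c)$.

\begin{Lem}\label{regions}
The map $R\mapsto c_R$ is a bijection from the $c$-regions to the isotopy classes in $F\sm\{q\}$ of curves isotopic to $c$ in $F$. The twist about $c_R$ acts on $\del\HH$ as $\tau_R$, and conjugation by $\pi_1(F)$ corresponds to the action of the deck group on regions.
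\end{Lem}

\begin{proof}
Two paths for the same $R$ differ, up to homotopy, by a path in $F\sm c$, along which we can drag without moving $c$. So $c_R$ is well defined. The map is onto by isotopy extension. The twist about $c_R$ is the conjugate by $\varphi_1$ of the twist about $c$, and the lift of $\varphi_t$ starting at the identity does not move $\del\HH$. Hence this twist acts as $\tau_R$. By Lemma \ref{jump}(2), it determines the cusps of $R$, and so $R$ itself. Finally, $g\tau_Rg^{-1}=\tau_{gR}$ for a deck transformation $g$.
\end{proof}

From now on we identify a letter over $c$ with its region.

\begin{Lem}\label{turn}
If $R_1,\dots,R_{12}$ are the regions of a lift of $W_d$, then
\[
\tau_{R_1}\cdots\tau_{R_{12}}(\xi)=\xi+1\quad\text{for all }\xi\in\R.
\]
\end{Lem}

\begin{proof}
Remove from $F$ a small open disc $D$ about $q$, disjoint from the curves $\til c_i$. In the mapping class group of $F\sm D$ we have $\til c_1\cdots\til c_{12}=\delta^k$ for some $k$, where $\delta$ is the boundary twist \cite[Proposition 3.19]{FM}. Filling in $Q$ gives a relation in the mapping class group of a one-holed torus, which is the braid group on three strands. There a nonseparating twist has exponent sum $1$, while $\delta$, the sixth power of a product of two such twists, has exponent sum $12$. Hence $k=1$.

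Let $\til D$ be the lift of $D$ about $\til q$. A mapping class of $F\sm D$ lifts to a homeomorphism of the annulus $(\HH\cup\del\HH)\sm\til D$ fixing the inner circle. Lift it again, to the universal cover of the annulus, so that it fixes the inner line, and restrict it to the outer line. This defines an action on $\R$ in which $\delta$ acts by $\xi\mapsto\xi+1$. The twist $\til c_i$ has a fixed point, since some arc from $\del D$ to a puncture misses $\til c_i$. So it acts as $\tau_{R_i}$.
\end{proof}

\subsection{Sections and lifts}\label{sec-lifts}
Let $f\colon X\to S^2$ be an LF with disjoint sections $S_1,\dots,S_d$, whose monodromy factorization for some system of arcs is $W_d$. The monodromy of a further section is a lift of $W_d$. It is defined up to conjugacy, since we must choose a way of moving the new marked point to $q$.

\begin{Prop}\label{dictionary}
This gives a bijection from $\pi_0(\Sec(X;S_1,\dots,S_d))$ to the set of conjugacy classes of lifts of $W_d$.
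\end{Prop}

\begin{proof}
Remove the $S_k$ and the critical points from $X$. We are classifying the sections of the resulting submersion $X^*\to S^2$. By smooth approximation we may use continuous sections and homotopies.

Let $\Gamma$ be the union of the twelve arcs. Over the $i$th arc, parallel transport identifies $X^*$ with $(F\times[0,1])\sm(c_i\times\{1\})$. So a section over $\Gamma$ consists of twelve paths in $F$ with a common origin, the $i$th of which ends in $F\sm c_i$. Lifted to $\HH$, they end in regions $R_1,\dots,R_{12}$. Since $\HH$ is simply connected and the regions are connected, homotopy classes of sections over $\Gamma$ correspond bijectively to such tuples modulo the deck group. The $i$th vanishing cycle in the marked fibre is obtained from $c_i$ by dragging the end of the $i$th path back to its origin. So it is the letter with region $R_i$.

A section over $\Gamma$ extends to a thin disc neighbourhood $N$ of $\Gamma$. Over the complementary disc, $X^*$ is a product with fibre $F$. The section over $\del N$ is thus a loop in $F$, and pushing the marked point along it gives the total monodromy $\til c_1\cdots\til c_{12}$. If this product is $1$, the loop is contractible by the Birman sequence, and the section extends to $S^2$. This proves surjectivity.

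If $S$ and $S'$ give conjugate lifts, they are homotopic over $\Gamma$. As $X^*\to S^2$ is a submersion, the homotopy extends to a neighbourhood of $\Gamma$, and then to $S^2$ by cutting off the time parameter. After a further small homotopy, $S=S'$ over a thin disc $N$. Over the complementary disc, $S$ and $S'$ are maps to $F$ with the same boundary values. They are homotopic relative to the boundary because $\pi_2(F)=0$.
\end{proof}

\subsection{Del Pezzo surfaces}\label{dP}
As in \cite{BF}, pencils are assumed generic: an anticanonical \emph{Lefschetz pencil} on a del Pezzo surface $Y$ of degree $d$ has $d$ distinct basepoints, and its members are irreducible with at most one singular point, a node. It has twelve singular members. We use the following classical facts; see \cite[Chapter 8]{D}.
\begin{itemize}
\item[(a)] For $d=1,2,3$, the surface $Y$ contains exactly $n_d$ lines, that is, $(-1)$-curves. Contracting a line gives a del Pezzo surface of degree $d+1$.
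\item[(b)] The del Pezzo surfaces of degree $1,2,3$ are, respectively, the smooth sextics in $\P(1,1,2,3)$, the smooth quartics in $\P(1,1,1,2)$ and the smooth cubics in $\P^3$. Their anticanonical curves are cut out by the forms of degree one, and a general pencil on a general surface is Lefschetz.
\end{itemize}

\begin{Lem}\label{lower}
The lines on $Y$ give $n_d$ pairwise non-isotopic elements of the space $\Sec(X;S_1,\dots,S_d)$.
\end{Lem}

\begin{proof}
A line $L$ has intersection number $1$ with the members of the pencil. If it passed through a basepoint, the member through another point of $L$ would contain $L$, contrary to irreducibility. So $L$ lifts to a section disjoint from the $S_k$. Distinct lines are not even homologous, since $L\cdot L'\ge0>L\cdot L$.
\end{proof}

\section{The lists of factorizations}\label{lists}

\subsection{The letters}
Choose a vertical chain of tiles $s_n$, $n\in\Z$, with $s_n$ lying over $[0,1]\times[n-1,n]$. Let $m_n$ be the top side of $s_n$, and take $\til q$ to be the centre of $s_d$. We define letters by their regions:
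\begin{itemize}
\item $\alpha_n$ is the $A_n$-region containing $m_n$; it contains $m_n,\dots,m_{n+d-1}$;
\item $\beta_0$ and $\beta_1$ are the $B$-regions containing the left and the right sides of the $s_n$;
\item for $d=1$, $\beta_{-1}$ is the $B$-region containing the left side of the left neighbour of $s_1$.
\end{itemize}
In the tables these letters have the names $(b_1,b_2,b_3)=(\beta_1,\beta_0,\beta_{-1})$ and
\[
\begin{array}{ll}
d=1:&(a_3,a_2,a_1)=(\alpha_{-1},\alpha_0,\alpha_1),\\
d=2:&(a_3,a_1,a_2,\check a_1,\check a_2)=(\alpha_0,\dots,\alpha_4),\\
d=3:&(\hat a_2,\hat a_3,a_1,a_2,a_3,\check a_1,\check a_2)=(\alpha_{-1},\dots,\alpha_5).
\end{array}
\]
As curves, $\alpha_0,\dots,\alpha_d$ are disjoint horizontal circles separating the $d+1$ marked points, with $\alpha_d$ just below $q$ and $\alpha_0$ just above it. The curves $\beta_1$ and $\beta_0$ are the vertical circles to the left and to the right of $q$.

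The element $v=\beta_1\beta_0^{-1}$ is the deck transformation taking each $s_n$ to $s_{n+d}$, and $w=\alpha_0\alpha_d^{-1}$ is the one taking $s_d$ to its right neighbour. So the remaining letters are determined by $\alpha_{n+d}=v\alpha_nv^{-1}$ and $\beta_0=w\beta_{-1}w^{-1}$. These are the relations among the letters given in \cite[Section 3]{BF}, so our notation agrees with that paper.

\subsection{Three families of words}
A word over $W_d$ consists of three \emph{blocks}, each having three $A$-letters followed by one $B$-letter. We read it cyclically from left to right.

\smallskip
\noindent\textbf{Family I} ($d=1,2$). Every letter over $A_d$ is $\alpha_d$ or $\alpha_0$, and for $d=2$ every letter over $A_1$ is $\alpha_1$. The $j$th block contains $u_j$ letters $\alpha_d$ and ends with $\beta_{k_j}$. Up to a cyclic shift of the blocks, $(u_1,u_2,u_3;k_1,k_2,k_3)$ is one of
\begin{equation}\label{patterns}
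(r,r,r;1,1,1),\qquad(r+1,r,r-1;1,1,0),\qquad(r,r+1,r-1;0,1,0).
\end{equation}
Here $r\in\{1,2\}$ for $d=1$, and $r=1$ for $d=2$.

\smallskip
\noindent\textbf{Family II} ($d=1,2,3$). Choose $h$ in $\{0\}$, $\{2,3\}$ or $\{2,3,4\}$, according as $d=1,2$ or $3$. One position over $A_h$ carries the \emph{low} letter $\alpha_{h-d}$, and a different position, over $A_{h+1}$, carries the \emph{high} letter $\alpha_{h+1}$. Every other $A$-letter is the appropriate one of $\alpha_{h-d+1},\dots,\alpha_h$. The $B$-letters after the low letter and before the high one are $\beta_0$, and the others are $\beta_1$.

\smallskip
\noindent\textbf{Family III} ($d=1$). The $B$-letters are $\beta_{-1},\beta_0,\beta_1$ in any order. The $A$-letters after $\beta_{-1}$ and before $\beta_1$ are $\alpha_1$, and the others are $\alpha_0$.

\subsection{The tables}
Each row of Tables \ref{t1}--\ref{t3} stands for a sample word and its \emph{variations}. These are obtained by shifting the blocks cyclically and by permuting, within a block, letters lying over the same curve. In Types 6 and 6* of Table \ref{t1}, the non-commuting letters $a_1$ and $a_3$ keep their order. The column $\#$ gives the number of words in the row.

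\begin{table}[ht]
\caption{The words for $d=1$.}\label{t1}
\begin{tabular}{llrl}
\hline
Type&Sample word&$\#$&Family\\
\hline
1&$a_1a_2^2b_1\;a_1a_2^2b_1\;a_1a_2^2b_1$&27&I, $r=1$\\
2&$a_1^2a_2b_1\;a_1a_2^2b_1\;a_2^3b_2$&27&\\
3&$a_1a_2^2b_2\;a_1^2a_2b_1\;a_2^3b_2$&27&\\
\hline
1*&$a_2a_1^2b_1\;a_2a_1^2b_1\;a_2a_1^2b_1$&27&I, $r=2$\\
2*&$a_2^2a_1b_2\;a_2a_1^2b_2\;a_1^3b_1$&27&\\
3*&$a_2a_1^2b_1\;a_2^2a_1b_2\;a_1^3b_1$&27&\\
\hline
4&$a_1^3b_1\;a_2^3b_2\;a_2^3b_3$&3&III\\
4*&$a_2^3b_3\;a_1^3b_2\;a_1^3b_1$&3&\\
\hline
5&$a_2^3b_1\;a_3a_2^2b_2\;a_1a_2^2b_1$&27&II, $h=0$\\
5*&$a_2^3b_2\;a_1a_2^2b_1\;a_3a_2^2b_2$&27&\\
6&$a_2^3b_1\;a_2^3b_1\;a_3a_2a_1b_1$&9&\\
6*&$a_2^3b_2\;a_2^3b_2\;a_1a_2a_3b_2$&9&\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The words for $d=2$.}\label{t2}
\begin{tabular}{llrl}
\hline
Type&Sample word&$\#$&Family\\
\hline
1&$a_1a_2a_3b_1\;a_1a_2a_3b_1\;a_1a_2a_3b_1$&8&I, $r=1$\\
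2&$a_1a_2^2b_1\;a_1a_2a_3b_1\;a_1a_3^2b_2$&6&\\
3&$a_1a_2a_3b_2\;a_1a_2^2b_1\;a_1a_3^2b_2$&6&\\
\hline
4&$a_1a_2^2b_1\;a_1a_2a_3b_2\;\check a_1a_2^2b_1$&6&II, $h=2$\\
5&$a_1a_2a_3b_2\;a_1a_2^2b_2\;\check a_1a_2^2b_1$&6&\\
6&$a_1a_2^2b_2\;a_1a_2^2b_2\;\check a_1a_2a_3b_2$&6&\\
\hline
7&$\check a_1\check a_2a_2b_1\;a_1a_2^2b_2\;\check a_1a_2^2b_2$&6&II, $h=3$\\
8&$\check a_1a_2^2b_1\;a_1a_2^2b_2\;\check a_1\check a_2a_2b_1$&6&\\
9&$\check a_1a_2^2b_1\;a_1a_2\check a_2b_1\;\check a_1a_2^2b_1$&6&\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The words for $d=3$.}\label{t3}
\begin{tabular}{llrl}
\hline
Type&Sample word&$\#$&Family\\
\hline
1&$a_1a_2\hat a_3b_1\;a_1a_2\hat a_3b_1\;a_1\hat a_2a_3b_1$&3&II, $h=2$\\
2&$a_1a_2\hat a_3b_1\;a_1\hat a_2\hat a_3b_2\;a_1a_2a_3b_1$&3&\\
3&$a_1\hat a_2\hat a_3b_2\;a_1a_2\hat a_3b_2\;a_1a_2a_3b_1$&3&\\
\hline
4&$a_1a_2\hat a_3b_2\;\check a_1a_2a_3b_1\;a_1a_2a_3b_1$&3&II, $h=3$\\
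5&$a_1a_2a_3b_2\;\check a_1a_2a_3b_1\;a_1a_2\hat a_3b_2$&3&\\
6&$a_1a_2a_3b_2\;\check a_1a_2\hat a_3b_2\;a_1a_2a_3b_2$&3&\\
\hline
7&$a_1a_2a_3b_2\;\check a_1a_2a_3b_2\;\check a_1\check a_2a_3b_1$&3&II, $h=4$\\
8&$a_1a_2a_3b_2\;\check a_1\check a_2a_3b_1\;\check a_1a_2a_3b_1$&3&\\
9&$a_1\check a_2a_3b_1\;\check a_1a_2a_3b_1\;\check a_1a_2a_3b_1$&3&\\
\hline
\end{tabular}
\end{table}

The tables are Families I--III written out. For each $r$, the three rows of Family I are the three patterns \eqref{patterns}. For each $h$, the rows of Family II record whether the high letter lies in the block of the low letter, in the next block or in the previous one. For $d=1$ the first of these cases splits according to the order of the two letters. The rows of Family III are the two cyclic orders of the $B$-letters. The totals are
\[
162+72+6=240,\qquad 20+36=56,\qquad 3\cdot9=27 .
\]
We do not yet claim that any of these words equals $1$.

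\section{Classification of the lifts}

\subsection{The upper bound}

\begin{Prop}\label{bound}
Every lift of $W_d$ is conjugate to a word of Family I, II or III.
\end{Prop}

Let $R_1,\dots,R_{12}$ be the regions of the lift, and put $\tau_i=\tau_{R_i}$. Since $R_i$ is open and connected, the tiles meeting it form a subtree $K_i$ of the tree of tiles. By Helly's property, finitely many pairwise intersecting subtrees of a tree have a common vertex. So either two of the $K_i$ are disjoint, or some tile meets all twelve regions. We treat these cases in turn. By Lemma \ref{regions}, we may move all the regions by one deck transformation.

\subsection{The case of two disjoint subtrees}
Suppose that $K_i\cap K_j=\emptyset$. Let $m$ and $m'$ be the first and the last sides crossed by the shortest chain of tiles from $K_i$ to $K_j$. Then $m$ misses $R_i$ and $m'$ misses $R_j$. Let $[\xi,\xi']$ be the arc cut off by $m$ away from $R_i$, and $[\eta,\eta']$ the arc cut off by $m'$ away from $R_j$. The complement of the second arc lies in the first, so we can choose representatives in $\R$ with
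\[
\xi\le\eta'-1<\eta\le\xi' .
\]
The identity of Lemma \ref{turn} survives cyclic permutations of the factors, so we may apply $\tau_i$ first. Follow $\xi$ through the twelve factors. By Lemma \ref{jump}, it never moves backwards. After $\tau_i$ its position is at least $\xi'\ge\eta$. Therefore after $\tau_j$ its position is at least $\tau_j(\eta)\ge\eta'\ge\xi+1$. But it ends at $\xi+1$. So all these inequalities are equalities:
\[
\tau_i(\xi)=\xi'=\eta,\qquad\tau_j(\eta)=\eta'=\xi+1,
\]
and none of the other ten factors moves the point.

In particular $m=m'$, and this determines every region. Indeed, $R_i$ and $R_j$ contain the sides opposite to $m$ in the two tiles adjacent to $m$. By Lemma \ref{jump}(2), the factors applied after $\tau_i$ and before $\tau_j$ have $\xi'$ as a cusp of their regions, and the remaining ones have $\xi$.

If $m$ is horizontal, move it to $m_h$. Here $h$ can be taken in any set of representatives modulo $d$, so we take it as in Family II. The two special letters are then $\alpha_{h-d}$ and $\alpha_{h+1}$, and all other $A$-regions contain $m_h$. The high letter takes the right end of $m_h$ to the left end, and the low letter takes it back. So the $B$-letters applied after the high letter and before the low one are $\beta_0$, and the others are $\beta_1$. Since products act from right to left, this is a word of Family II.

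If $m$ is vertical, then $c_i=c_j=B$, and the equality $\tau_i(\xi)=\xi'$ forces $d=1$. Move $m$ to the left side of $s_1$. The special letters are $\beta_1$ and $\beta_{-1}$, and the third $B$-letter is $\beta_0$. The letter $\beta_1$ takes the bottom end of $m$ to the top end, and $\beta_{-1}$ takes it back. So the $A$-letters applied after $\beta_1$ and before $\beta_{-1}$ are $\alpha_1$, and the others are $\alpha_0$. This is a word of Family III.

\subsection{The case of a common tile}
Suppose that some tile meets all the regions, and move it to $s_n$ with $1\le n\le d$. Then each letter over $A_n$ is $\alpha_n$ or $\alpha_{n-d}$, according as its region contains the top or the bottom side of $s_n$. The other $A$-regions contain all of $s_n$, and each $B$-letter is $\beta_0$ or $\beta_1$. Let the $j$th block contain $u_j$ letters $\alpha_n$ and end with $\beta_{k_j}$.

The action of each letter on the cusps descends to $\Z^2$. Place the origin at the bottom left corner of the image of $s_n$, and consider the lattice points $(x,dy)$ with $x,y\in\Z$. On these points $\beta_k$ acts by $y\mapsto y-x+k$, the letter $\alpha_n$ by $x\mapsto x+y-1$, and every other $A$-letter by $x\mapsto x+y$.

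Follow one such point through the blocks $3,2,1$, after which it returns to its start. Let $x_j$ be the value of $x$ on entering the $j$th block, and $y_j$ the value of $y$ on leaving it. With indices modulo $3$,
\[
y_j=y_{j+1}-x_j+k_j,\qquad x_{j-1}=x_j+3y_j-u_j .
\]
Substituting the first equation into the second gives
\begin{equation}\label{linear}
u_j=r+k_j-k_{j-1},\qquad\text{where }r=y_1+y_2+y_3\in\Z .
\end{equation}
Let $\mu$ be the number of letters over $A_n$ in one block. Then $0\le u_j\le\mu$ and $u_1+u_2+u_3=3r$. If $r=0$ or $r=\mu$, all the letters over $A_n$ coincide, and by \eqref{linear} so do all the $B$-letters. One corner of $s_n$ is then fixed by every $\tau_i$, contradicting Lemma \ref{turn}. Hence $0<r<\mu$. This leaves $d=n=1$ with $r\in\{1,2\}$, and $d=n=2$ with $r=1$.

If $k_1=k_2=k_3=0$, apply the deck transformation $w$. It translates along the horizontal axis crossing $s_d$, so it preserves all the $A$-regions of our word, and it takes $\beta_0$ to $\beta_1$. We may therefore assume that $(k_1,k_2,k_3)$ is a cyclic shift of $(1,1,1)$, $(1,1,0)$ or $(0,1,0)$. Now \eqref{linear} gives the patterns \eqref{patterns}, so the word belongs to Family I. This proves Proposition \ref{bound}.\qed

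\section{Proof of the main theorems}

\subsection{Counting}\label{counting}
Suppose that a del Pezzo surface $Y$ of degree $d\le3$ has an anticanonical Lefschetz pencil with monodromy factorization $W_d$. By Lemma \ref{lower} and Proposition \ref{dictionary}, its lines give $n_d$ distinct conjugacy classes of lifts of $W_d$. By Proposition \ref{bound}, every conjugacy class of lifts contains a word of Table $d$, and the table has only $n_d$ words. Consequently every word of the table is a lift, no two are conjugate, and each represents exactly one line on $Y$.

\subsection{Proof of Theorem \ref{sections}}
We check by induction on $d$ that a pencil as in Section \ref{counting} exists.

For $d=1$, take any anticanonical Lefschetz pencil. Moishezon's theorem \cite[Part II, Theorem 9]{M} says that any two factorizations of $1\in\PMod(\T_1)=SL_2(\Z)$ into twelve nonseparating right-handed twists are related by Hurwitz moves, that is, by a change of the system of arcs. The word $W_1$ is such a factorization, since $A_1^3B$ has trace $-1$ and hence order $3$. So suitable arcs give $W_1$.

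Suppose that $Y$ has degree $d\le2$ and a pencil with factorization $W_d$. By Section \ref{counting}, some line $L\subset Y$ is represented by the sample word of Type 1, namely $(a_1a_2^2b_1)^3$ or $(a_1a_2a_3b_1)^3$. In this word the $a_i$ are disjoint horizontal circles separating the $d+1$ marked points, and $b_1$ is a vertical circle. So it is $W_{d+1}$, after a reparametrization of the torus. Contracting $L$ gives a del Pezzo surface of degree $d+1$ with a Lefschetz pencil. The associated LF is unchanged and its exceptional sections are $S_1,\dots,S_d,L$, so its factorization is $W_{d+1}$.

Thus Section \ref{counting} applies for $d=1,2,3$, and it proves the statement about lifts. The statement about sections of an arbitrary LF with factorization $W_d$ follows from Proposition \ref{dictionary}.\qed

\subsection{Proof of Theorem \ref{lines}}
By Section \ref{dP}(b), the pairs consisting of a surface $Y$ of degree $d$ and an anticanonical Lefschetz pencil are parametrized by a Zariski open subset of the product of a space of equations and a Grassmannian. This set is path-connected. Along a path in it, neither the critical values nor the basepoints collide, so the arcs and the identification of the marked fibre can be carried along without changing the factorization. We have found one pair with factorization $W_d$, so every pair has it. Section \ref{counting} now applies to $Y$.\qed

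\section{Concluding remarks}

For the fibrations of Theorem \ref{lines}, the proof shows that every smooth section disjoint from $S_1,\dots,S_d$ is isotopic, in their complement, to exactly one line. In particular, two such sections are isotopic if they are homologous. This implication, which is the analytic step of \cite{BF}, appears here as a consequence of the classification.

The argument uses the fact that $W_d$ consists of horizontal and vertical circles. We make no claim about the further statements of \cite{BF} concerning $d>3$, for which that paper gives no tables.

\end{document}
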